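# A short proof of the non-central de Jong theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Döbler–Peccati bound for the Gamma approximation of degenerate $U$-statistics. The main new step is an identity: at a critical point of its derivative, a solution of the Gamma Stein equation has derivative equal to a normalized average of Taylor remainders of the test function. This gives the required Stein factors on the whole real line, with no case analysis and no estimates of incomplete Gamma functions. The resulting theorem holds in a stronger metric and has explicit constants that stay bounded as the shape parameter tends to zero.

## 1. The theorem and earlier work

Let $X=(X_1,\dots,X_n)$ have independent coordinates, with values in arbitrary measurable spaces. Let $E_j$ be the operator that integrates out $X_j$. A *degenerate $U$-statistic of order $d$* is a sum
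$$W=\sum_{J\subseteq[n],\ |J|=d}W_J,$$
where $W_J$ is a function of $(X_i)_{i\in J}$ and $E_jW_J=0$ for $j\in J$.

Assume that $W\in L^4$ and $\mathbb EW^2=2\nu>0$. Then $W_J=\mathbb E[W\mid X_i,\,i\in J]$ is also in $L^4$. Put $\sigma_J^2=\mathbb EW_J^2$ and
$$\rho^2=\max_j\sum_{J\ni j}\sigma_J^2,\qquad D=\max_{J:\,\sigma_J>0}\frac{\mathbb EW_J^4}{\sigma_J^4},\qquad \delta=\mathbb EW^4-12\,\mathbb EW^3-12\nu^2+48\nu .$$

Let $G_r$ have density $x^{r-1}e^{-x}/\Gamma(r)$ on $(0,\infty)$, so that its mean and variance both equal $r$. The target is $Z_\nu=2G_{\nu/2}-\nu$.

We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|$ for the supremum norm on $\mathbb R$. When necessary, $\|h'\|$ and $\|h''\|$ denote the Lipschitz constants of $h$ and $h'$. With $h$ ranging over $C^1(\mathbb R)$, set
$$d_2(W,Z)=\sup_{\|h'\|\le1,\ \|h''\|\le1}|\mathbb Eh(W)-\mathbb Eh(Z)|,\qquad \zeta_2(W,Z)=\sup_{\|h''\|\le1}|\mathbb Eh(W)-\mathbb Eh(Z)| .$$

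**Theorem A** (Döbler and Peccati [DP, Theorem 1.1]). *There is a constant $C_d$, depending only on $d$, such that*
$$d_2(W,Z_\nu)\le\frac{\max(1,2/\nu)}{\sqrt3}\sqrt{|\delta|}+\frac{(2\sqrt3+4\sqrt\nu)\max(1,2/\nu)+4\sqrt\nu}{3\sqrt d}\sqrt{C_dD\rho^2}.$$

We prove the following, where $\delta_+=\max(\delta,0)$.

**Theorem 1.** *For all $d\ge1$ and $\nu>0$,*
$$d_2(W,Z_\nu)\le\zeta_2(W,Z_\nu)\le\sqrt{\delta_+/12}+4^d\sqrt{\nu D}\,\rho .$$

The second coefficient in Theorem A is at least $8\sqrt\nu/(3\sqrt d)$. So Theorem 1 implies Theorem A, with $C_d=d\,16^d$.

### Earlier work

Theorem A is the Gamma analogue of de Jong's central limit theorem [dJ, DP17]. It extends results for Wiener chaos [NP] and homogeneous sums [NPR]. The only earlier proof I know is the original one, which has three parts.

1. **Stein factors.** The solution of the Stein equation is bounded separately on the two half-lines. This uses representations from [D15] and Döbler's thesis, followed by an analysis of ratios of iterated Gamma integrals. The two pieces are then glued at the singular point.
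2. **Exchangeable pairs.** An abstract approximation theorem from [D15] is combined with formulas from [DP17] and separate expansions of $\mathbb EW^3$, $\mathbb EW^4$ and a variance.
3. **Increments.** Their fourth moments are bounded using a combinatorial estimate for quadruples of index sets, quoted from [DP17].

Related tools have been developed elsewhere. The spectral method of Ledoux [L] and Azmoodeh, Campese and Poly [ACP] gives Poisson analogues of Theorem A [DP18, MZ]. The corresponding calculus on product spaces is developed in [D26]. A Bonami lemma for Hoeffding decompositions is proved in [MMZ]. Stein factors that decay in the shape parameter are known on $(0,\infty)$ [GPR, BRSS]. The sharp ones in [BRSS] use representations which, as the authors note, are tied to that half-line, whereas $W$ can take any real value.

### What is new

We keep Stein's equation and the resampling of one coordinate. The main simplification is identity (5), which replaces the analysis in part 1 and which I have not seen elsewhere.

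Part 2 reduces to one trapezoid-rule identity, used twice. The ideas behind this step are Stein's antisymmetry argument [S] and the spectral inequality of [ACP]. Part 3 is replaced by a short induction, adapted from the usual proof of Bonami's lemma [O, §9.1]. It gives a variant of the inequality in [MMZ].

Sections 2–5 contain the entire proof and use none of the cited results. Section 6, which the proof does not need, recovers the Stein-factor theorem of [DP] and settles two conjectures made there.

## 2. The Stein equation

For $r>0$ put $T_ru(x)=xu'(x)+(r-x)u(x)$. Differentiation gives the familiar relation (see [GPR])
$$(T_ru)'=T_{r+1}u'-u. \tag{1}$$

Let $\mathcal C_b$ be the class of smooth functions on $\mathbb R$ that are bounded, together with each of their derivatives. Let $\mathcal C_0$ be the subclass for which the function and each derivative tend to $0$ at $\pm\infty$.

**Lemma 2.**

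(a) *If $g\in\mathcal C_b$ and $\mathbb Eg(G_r)=0$, then $g=T_ru$ for some $u\in\mathcal C_0$.*

(b) *If $u\in\mathcal C_0$ and $g=T_ru$, then*
$$\|u'\|\le\tfrac12\|g''\|,\qquad \|u'\|\le\frac2{\sqrt r}\|g'\|,\qquad \|u''\|\le\frac3{\sqrt{r+1}}\|g''\|. \tag{2}$$

*Proof.* (a) For all real $x$, define
$$u(x)=\int_0^1t^{r-1}e^{x(1-t)}g(tx)\,dt. \tag{3}$$
This function is smooth. Differentiating under the integral gives
$$T_ru(x)=\int_0^1\partial_t\big[t^re^{x(1-t)}g(tx)\big]\,dt=g(x).$$

For $x>0$, the integrand in (3) has integral $e^xx^{-r}\Gamma(r)\,\mathbb Eg(G_r)=0$ over $(0,\infty)$. Hence
$$u(x)=-\int_1^\infty t^{r-1}e^{x(1-t)}g(tx)\,dt\qquad(x>0). \tag{4}$$
The $k$-th $x$-derivative of the integrand is at most $c_k(1+t)^kt^{r-1}e^{x(1-t)}$ in absolute value. Dominated convergence, in (3) as $x\to-\infty$ and in (4) as $x\to+\infty$, shows that $u\in\mathcal C_0$.

(b) Write $G=G_r$. Integrating $(x^re^{-x}u)'=x^{r-1}e^{-x}g$ over $(0,\infty)$ gives $\mathbb Eg(G)=0$.

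Since $u'$ vanishes at infinity, $|u'|$ attains its maximum at some $x\in\mathbb R$, and there $u''(x)=0$. At this point, the equation $g=T_ru$ and its derivative read
$$g(x)=xu'(x)+(r-x)u(x),\qquad g'(x)=(r+1-x)u'(x)-u(x).$$
Eliminating $u(x)$ gives
$$g(x)+(r-x)g'(x)=\big(r+(r-x)^2\big)u'(x).$$
Because $\mathbb Eg(G)=0$ and $\mathbb EG=\operatorname{Var}G=r$, this says that
$$\boxed{\;u'(x)=-\,\frac{\mathbb E\big[g(G)-g(x)-g'(x)(G-x)\big]}{\mathbb E(G-x)^2}\;} \tag{5}$$

The Taylor remainder in the numerator is at most $\frac12\|g''\|(G-x)^2$ in absolute value. This gives the first bound.

The remainder is also at most $2\|g'\|\,|G-x|$. This gives the second bound, since
$$\frac{\mathbb E|G-x|}{\mathbb E(G-x)^2}\le\frac1{\|G-x\|_2}\le\frac1{\sqrt r}.$$

Finally, $u'\in\mathcal C_0$ and $T_{r+1}u'=g'+u$ by (1). The second bound, applied to $u'$, gives
$$\|u''\|\le\frac{2}{\sqrt{r+1}}\big(\|g''\|+\|u'\|\big).$$
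Inserting the first bound yields the third. ∎

We now pass to the centered variable. Put
$$\mathcal Lf(w)=2(w+\nu)f'(w)-wf(w).$$
Given $h\in\mathcal C_b$, take $r=\nu/2$ and $g(x)=h(2x-\nu)-\mathbb Eh(Z_\nu)$. Let $u$ be as in Lemma 2(a), and set $f(w)=\frac12u\big(\frac{w+\nu}2\big)$. Then $\|g''\|=4\|h''\|$, $\|f'\|=\frac14\|u'\|$ and $\|f''\|=\frac18\|u''\|$. Therefore
$$\mathcal Lf=h-\mathbb Eh(Z_\nu),\qquad\|f'\|\le\tfrac12\|h''\|,\qquad\|f''\|\le\frac3{\sqrt{2\nu}}\|h''\|. \tag{6}$$

## 3. The trapezoid identity

The $E_j$ are commuting orthogonal projections on $L^2(\sigma(X))$. This space is therefore the orthogonal sum of the ranges $H_J$ of the projections
$$\prod_{j\in J}(I-E_j)\prod_{j\notin J}E_j,\qquad J\subseteq[n].$$
The operator $N=\sum_j(I-E_j)$ acts on $H_J$ as multiplication by $|J|$. In particular, $NW=dW$. A function of $(X_i)_{i\in K}$ has components only in those $H_J$ with $J\subseteq K$.

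Let $W^j$ be obtained from $W$ by replacing $X_j$ with an independent copy. The pair $(W,W^j)$ is exchangeable. Define
$$\Delta_j=W^j-W,\qquad M_k=\frac1{2d}\sum_j\mathbb E|\Delta_j|^k,$$
$$V=\frac1{2d}\sum_j\mathbb E[\Delta_j^2\mid X],\qquad S=V-2(W+\nu).$$
We have $\mathbb E[\Delta_j\mid X]=-(I-E_j)W$ and $\mathbb E[\Delta_j^2\mid X]=2W(I-E_j)W-(I-E_j)(W^2)$. Summing over $j$ gives
$$\sum_j\mathbb E[\Delta_j\mid X]=-dW,\qquad V=\Big(I-\frac N{2d}\Big)(W^2). \tag{7}$$
In particular $M_2=\mathbb EV=2\nu$, so Cauchy–Schwarz gives
$$M_3\le\sqrt{2\nu M_4}. \tag{8}$$

For $\varphi\in C^2(\mathbb R)$, the error of the trapezoid rule for $\int_a^b\varphi'$ is
$$e_\varphi(a,b)=\tfrac{b-a}2\big(\varphi'(a)+\varphi'(b)\big)-\big(\varphi(b)-\varphi(a)\big)=\int_a^b\Big(s-\frac{a+b}2\Big)\varphi''(s)\,ds .$$
It follows that
$$|e_\varphi(a,b)|\le\tfrac14\|\varphi''\|(b-a)^2,\qquad\text{and}\qquad e_\varphi(a,b)=\tfrac16(b-a)^3\ \text{ if }\varphi'''\equiv2. \tag{9}$$

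**Lemma 3.** *If $\varphi\in C^2(\mathbb R)$ and $\varphi''$ grows at most linearly, then*
$$\mathbb E\,\mathcal L\varphi(W)+\mathbb E[S\varphi'(W)]=\frac1{2d}\sum_j\mathbb E\big[\Delta_j\,e_\varphi(W,W^j)\big]. \tag{10}$$

*Proof.* All terms are integrable because $W\in L^4$. By exchangeability and (7),
$$\frac1{2d}\sum_j\mathbb E\Big[\Delta_j^2\,\frac{\varphi'(W)+\varphi'(W^j)}2\Big]=\mathbb E[V\varphi'(W)],$$
$$\frac1{2d}\sum_j\mathbb E\big[\Delta_j\big(\varphi(W^j)-\varphi(W)\big)\big]=-\frac1d\sum_j\mathbb E[\Delta_j\varphi(W)]=\mathbb E[W\varphi(W)].$$
Subtract the second line from the first, and use $V=2(W+\nu)+S$. ∎

**Lemma 4.** $\mathbb ES^2\le\delta/3+M_4/6$.

*Proof.* Let $P(w)=\frac13w^3-2w^2-2\nu w$, and put $Q=P'(W)=W^2-4W-2\nu$. By (7), $NW=dW$ and $N1=0$,
$$S=\Big(I-\frac N{2d}\Big)Q .$$
Now $Q$ is a sum of square-integrable functions of at most $2d$ coordinates each. So its component $Q_J$ in $H_J$ vanishes unless $a_J=1-|J|/(2d)$ lies in $[0,1]$. Hence
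$$\mathbb ES^2=\sum_Ja_J^2\,\mathbb EQ_J^2\le\sum_Ja_J\,\mathbb EQ_J^2=\mathbb E[SP'(W)]=\frac{M_4}6-\mathbb E\,\mathcal LP(W),$$
where the last step uses (9) and (10). Finally,
$$\mathcal LP(w)=-\tfrac13w^4+4w^3+(4\nu-8)w^2-12\nu w-4\nu^2.$$
Since $\mathbb EW=0$ and $\mathbb EW^2=2\nu$, we get $\mathbb E\,\mathcal LP(W)=-\delta/3$. ∎

## 4. Fourth moments of the increments

**Lemma 5.** $M_4\le16^d\,\nu D\rho^2$.

*Proof.* We claim that if $\mathcal J$ is a family of $d$-subsets of $[n]$, all containing a set $K$, then
$$\Big\|\sum_{J\in\mathcal J}W_J\Big\|_4^2\le4^{\,d-|K|}\sum_{J\in\mathcal J}\|W_J\|_4^2. \tag{11}$$

We use induction on $|\mathcal J|$. The case $|\mathcal J|\le1$ is trivial. Otherwise, choose an index $i$ that lies in some but not all members of $\mathcal J$. Then $i\notin K$. Split the sum as $A+B$, where $B$ collects the terms with $i\in J$.

Since $A$ does not involve $X_i$ and $E_iB=0$, we have $\mathbb E[A^3B]=0$. Put $a=\|A\|_4$ and $b=\|B\|_4$. Hölder's inequality and $4ab^3\le2a^2b^2+2b^4$ give
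$$\mathbb E(A+B)^4\le a^4+6a^2b^2+4ab^3+b^4\le(a^2+4b^2)^2.$$
Applying the induction hypothesis to $A$ with the set $K$, and to $B$ with the set $K\cup\{i\}$, proves (11).

The variables $W^j-E_jW$ and $W-E_jW=\sum_{J\ni j}W_J$ have the same law, and their difference is $\Delta_j$. So (11) with $K=\{j\}$ gives
$$\|\Delta_j\|_4^2\le4\,\Big\|\sum_{J\ni j}W_J\Big\|_4^2\le4^d\sqrt D\sum_{J\ni j}\sigma_J^2 .$$
Hence $\mathbb E\Delta_j^4\le16^dD\rho^2\sum_{J\ni j}\sigma_J^2$. Sum over $j$, using $\sum_j\sum_{J\ni j}\sigma_J^2=2\nu d$. ∎

## 5. Proof of Theorem 1

Let $h\in\mathcal C_b$, and apply (10) to the function $f$ from (6). By (9), then (6) and (8),
$$|\mathbb Eh(W)-\mathbb Eh(Z_\nu)|\le\|f'\|\,\|S\|_2+\tfrac14\|f''\|M_3\le\Big(\tfrac12\|S\|_2+\tfrac34\sqrt{M_4}\Big)\|h''\| .$$
Lemma 4 gives $\frac12\|S\|_2\le\sqrt{\delta_+/12}+\frac14\sqrt{M_4}$. With Lemma 5, we obtain
$$|\mathbb Eh(W)-\mathbb Eh(Z_\nu)|\le\Big(\sqrt{\delta_+/12}+4^d\sqrt{\nu D}\,\rho\Big)\|h''\|. \tag{12}$$

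It remains to remove the restriction $h\in\mathcal C_b$. Let $h$ be Lipschitz, and let $\eta_k$ be a smooth probability density supported in $[-1/k,1/k]$. The functions $h_k=k\sin\big((h*\eta_k)/k\big)$ belong to $\mathcal C_b$, converge pointwise to $h$, and satisfy
$$|h_k|\le|h|+\|h'\|,\qquad\|h_k'\|\le\|h'\|,\qquad\|h_k''\|\le\|h''\|+\|h'\|^2/k. \tag{13}$$
By dominated convergence, (12) holds whenever $h$ and $h'$ are Lipschitz. This proves the bound for $d_2$.

If we only know that $\|h''\|\le1$, continue $h$ by its tangent lines outside $[-k,k]$ and let $k\to\infty$. These approximations satisfy the same bound on the second derivative and are dominated by $|h(0)|+|h'(0)x|+x^2/2$. This proves the bound for $\zeta_2$. ∎

**Remark.** The factor $\nu$ in Lemma 5 is forced by scaling. The corresponding estimate in the arXiv text of [DP] omits it, because it is taken from the unit-variance setting of [DP17]. Here the decay of $\|f''\|$ in (6) compensates for this factor. This is why $C_d$ can indeed be chosen independently of $\nu$.

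## 6. Two complements

### 6.1. Stein factors for Lipschitz test functions

**Proposition 6.** *Put $c_r=2\min(1,r^{-1/2})$. Let $h$ be Lipschitz, let $g=h-\mathbb Eh(G_r)$, and define $u$ by (3). Then $u$ is a Lipschitz solution of $T_ru=g$ on $\mathbb R$, and*
$$\|u\|\le\|h'\|,\qquad\|u'\|\le c_r\|h'\|.$$
*If $h'$ is also Lipschitz, then $u\in C^1$ and $\|u''\|\le c_{r+1}\big(\|h''\|+c_r\|h'\|\big)$.*

*Proof.* First consider any $u\in\mathcal C_0$ for which $g=T_ru$ has finite Lipschitz constant $L$.

Put $v=L\pm u$. The function $T_rv=L(r-x)\pm g$ is nonincreasing and has mean zero under the law of $G_r$. It therefore vanishes at some $m>0$. Integrate
$$\partial_t\big[t^re^{x(1-t)}v(tx)\big]=t^{r-1}e^{x(1-t)}(T_rv)(tx)$$
over $(0,1)$ if $x\le m$, and over $(1,\infty)$ if $x>m$. In both cases we get $v(x)\ge0$. Thus $\|u\|\le L$.

Next let $x$ maximize $|u'|$. If $x\le r$, then
$$|u'(x)|\le(r+1-x)|u'(x)|=|g'(x)+u(x)|\le2L.$$
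If $x>r$, then $|g(x)|\le L\,\mathbb E|x-G_r|\le L(x+r)$, and so
$$x|u'(x)|\le|g(x)|+(x-r)L\le2xL.$$
Together with (2), this gives $\|u'\|\le c_rL$. Applying this bound to $u'$, by means of (1), completes the proof for $h\in\mathcal C_b$.

For general $h$, use the approximations $h_k$ in (13). By (3), the corresponding solutions converge pointwise to $u$. If $h'$ is Lipschitz, then $u\in C^1$ and their derivatives converge pointwise to $u'$. So all the bounds pass to the limit. The substitution $s=tx$ in (3) shows that $T_ru=g$ for $x\ne0$. At $x=0$ the equation reads $ru(0)=g(0)$, which also follows from (3). ∎

Rescaling $x$ covers an arbitrary rate parameter. This recovers [DP, Theorem 2.1], with $c_r$ in place of $2\max(1,1/r)$. It also proves the conjecture in [DP, Remark 2.2(c)] that the factors on the whole line can be taken to vanish as $r\to\infty$.

Proposition 6 further shows that the factors do not blow up as $r\to0$, contrary to [DP, Remark 2.8]. This can be checked directly on the example $h(x)=\min(x,0)$ used there. For $x<0$, formula (3) gives
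$$|u'(x)|=\Big|\int_0^1t^r\big(1+x(1-t)\big)e^{x(1-t)}\,dt\Big|\le\frac1{r+1}.$$

### 6.2. The factor $D$ cannot be removed

It is conjectured in [DP, Remark 1.3(c)] that $D$ can be dropped from Theorem A. This fails for every $d$ and $\nu$. The example below is an elementary counterpart of the rare-jump constructions on Poisson space in [MZ].

Let $a=6+2\sqrt3$, so that $a^2-12a+24=0$, and put $\lambda=2\nu/a^2$. For an integer $m>\lambda$, let $B_{b,i}$ be independent Bernoulli variables with mean $p=(\lambda/m)^{1/d}$. Set
$$W_m=\frac a{(1-p)^{d/2}}\sum_{b=1}^m\prod_{i=1}^d(B_{b,i}-p).$$
This is a degenerate $U$-statistic of order $d$, with variance $2\nu$ and $\rho^2=2\nu/m\to0$.

The $m$ products are independent and centered. For each $k\ge2$, their $k$-th moment is $(1+o(1))\lambda/m$, and hence so is their $k$-th cumulant. Thus the cumulants of $W_m$ satisfy $\kappa_k\to\lambda a^k$, and
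$$\delta=\kappa_4-12\kappa_3+24\kappa_2\longrightarrow\lambda a^2(a^2-12a+24)=0.$$
By the method of moments, however, $W_m$ converges in law to $a(\mathrm{Poisson}(\lambda)-\lambda)$, which does not have the law of $Z_\nu$.
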